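# Exact Merging and Null Distribution of the Multivariate Forward Search

Claude

*Autonomous unpublished manuscript*

## Abstract

The forward search fits multivariate location and scatter to subsets of increasing size and monitors the smallest Mahalanobis distance outside the current subset. Its use rests on two findings from simulation: searches from different starts end up on one path, and the distances along that path stay within certain envelopes. We give an asymptotic theory for both when there are no outliers. Under a unimodal elliptical model, with probability tending to one, the searches from all subsets of a given size proportional to $n$ reach exactly the same subset within a power of $\log n$ further steps. Along the common path, the estimates and distances converge to Gaussian processes. For normal data, we also obtain a Gumbel limit for the largest standardized distance up to the last step. This gives a simultaneous outlier test of asymptotically exact size. None of the results requires a consistent or robust start.

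## 1 Introduction

The forward search is a standard tool for finding outliers and clusters in multivariate data (Hadi, 1992; Atkinson et al., 2004). Given a subset of $m$ observations from $X_1,\ldots,X_n\in\mathbb R^p$, it computes their mean and covariance matrix. The next subset consists of the $m+1$ observations with the smallest Mahalanobis distances. Observations may leave as well as enter, so each subset depends on the whole earlier history.

Two questions arise in interpreting a search. The first concerns the start. Atkinson et al. (2006, 2018) run many searches from random starts and read distinct persistent paths as evidence of clusters. This presumes that the paths merge in a homogeneous sample, as they do in simulations.

The second question concerns calibration. Riani et al. (2009) compare the smallest distance outside the subset with pointwise envelopes derived from order statistics. They use simulation to choose the levels, and the numbers of consecutive crossings, that trigger a signal.

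Existing theory covers parts of these questions. Cerioli et al. (2014) prove strong consistency of the multivariate estimators at the normal model. Johansen and Nielsen (2016) obtain Gaussian process limits for the forward search in regression, started from an estimator that converges faster than $n^{-1/4}$. Their expansion of the forward residual is weighted by the error density, so it does not determine the standardized fluctuations in the last steps, where outliers are usually sought. We know of no limit distribution for the monitored distances of the multivariate search, and no proof that different searches merge.

We answer both questions for fixed $p$. The main result is exact merging. A contraction argument brings the estimates of two searches within order $(\log n)/n$ of each other, but their subsets can still differ. To remove this difference, we reveal the sample from the centre outwards. We show that the searches soon meet a thin empty shell, and that all of them must then select precisely the observations inside it.

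Section 2 defines the search, Section 3 states the results, and Section 4 discusses their scope. The proofs are in the Supplementary Material.

## 2 Forward subsets and Mahalanobis distances

For an index set $S$ with $|S|\ge p+1$, put

$$
T(S)=\frac1{|S|}\sum_{i\in S}X_i,\qquad
\Sigma(S)=\frac1{|S|}\sum_{i\in S}\{X_i-T(S)\}\{X_i-T(S)\}^\top,
$$

$$
D_S(x)=\{x-T(S)\}^\top\Sigma(S)^{-1}\{x-T(S)\}.
$$

A *search* starts from any set $S_{m_0}$ of size $m_0\ge p+1$, which may depend on the data. For $m\ge m_0$, the set $S_{m+1}$ indexes the $m+1$ smallest values of $D_{S_m}(X_i)$. The monitored statistic is

$$
d_m^2=\min_{i\notin S_m}D_{S_m}(X_i).
$$

Two searches that agree at one step agree at all later steps.

If the observations have a density, then almost surely every $\Sigma(S)$ is nonsingular and, for $|S|\ge p+2$, the distances have no ties. Indeed, each exception lies in the zero set of a nonzero polynomial. Ties at size $p+1$ may be broken arbitrarily.

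## 3 Theoretical results

**Condition 1.** The dimension $p\ge1$ is fixed. The observations are independent, with finite second moments and common density

$$
(\det\Sigma_0)^{-1/2}g\{(x-\mu_0)^\top\Sigma_0^{-1}(x-\mu_0)\},
$$

where $g:[0,\infty)\to(0,\infty)$ is continuously differentiable and $g'<0$.

The subsets and distances are affine invariant, so we take $\mu_0=0$ and $\Sigma_0=I$. Write $P$ for the resulting distribution, $P_n$ for the empirical distribution, and $\mathbb G_n=\sqrt n(P_n-P)$.

**Theorem 1.** *Under Condition 1, fix $0<\gamma_1<\gamma_2<1$. There is a constant $A$ such that the following holds with probability tending to one. For every $m\in[\gamma_1n,\gamma_2n]$, the searches started from all $\binom nm$ subsets of size $m$ have the same subset at step $m+\lceil(\log n)^A\rceil$.*

Every search that starts earlier passes through some subset of size $\lceil\gamma_1n\rceil$. This gives the following consequence.

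**Corollary 1.** *Under Condition 1, fix $0<\gamma_0<\gamma<1$. With probability tending to one, all searches with $m_0\le\gamma_0n$ coincide at every step $m\ge\gamma n$. In particular, the searches from all subsets of size $p+1$ merge after $o_P(n)$ steps.*

Thus the law of the path after step $\gamma n$ is asymptotically independent of the starting rule, in total variation. Envelopes simulated with one rule are asymptotically valid for any other.

We next describe the common path. Let $F$ and $f$ be the distribution function and density of $R=\|X\|^2$. Put $q_\gamma=F^{-1}(\gamma)$ and $M(r)=\mathbb E\{R\mathbf 1(R\le r)\}$, and define

$$
\alpha_r=\frac{2rf(r)}{pF(r)},\qquad
\beta_r=\frac{2r^2f(r)}{(p+2)M(r)}. \tag{1}
$$

Both coefficients lie in $(0,1)$ (see Section A.1). With $\gamma=m/n$ and $q=q_\gamma$, the shape error and the scale-corrected distance are

$$
B_m=\frac{p\Sigma(S_m)}{\operatorname{tr}\Sigma(S_m)}-I,\qquad
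Y_m=\frac{M(q)}{p\gamma}\,d_m^2.
$$

Finally, let

$$
\psi_\gamma(R)=\Big\{1-\frac{qf(q)}{M(q)}(q-R)\Big\}\mathbf 1(R\le q).
$$

**Theorem 2.** *Under Condition 1, fix $0<\gamma_0<\gamma_1<\gamma_2<1$. Uniformly over searches with $m_0\le\gamma_0n$ and over $m\in[\gamma_1n,\gamma_2n]$,*

$$
\sqrt n\,T(S_m)=\frac{\mathbb G_n\{X\mathbf 1(R\le q)\}}{\gamma(1-\alpha_q)}+o_P(1), \tag{2}
$$

$$
\sqrt n\,B_m=\frac{\mathbb G_n\{(pXX^\top-RI)\mathbf 1(R\le q)\}}{M(q)(1-\beta_q)}+o_P(1), \tag{3}
$$

$$
\sqrt n\,\{\gamma\operatorname{tr}\Sigma(S_m)-M(q)\}=\mathbb G_n\{(R-q)\mathbf 1(R\le q)\}+o_P(1), \tag{4}
$$

$$
\sqrt n\,f(q)(Y_m-q)=-\mathbb G_n\psi_\gamma+o_P(1). \tag{5}
$$

*As processes in $\gamma\in[\gamma_1,\gamma_2]$, the left sides converge jointly in distribution, in the uniform norm, to centred Gaussian processes. The limit of (5) has covariance $\operatorname{Cov}\{\psi_\gamma(R),\psi_{\gamma'}(R)\}$.*

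An order statistic of $R$ satisfies (5) with $\mathbf 1(R\le q)$ in place of $\psi_\gamma$. The additional term comes from estimating scale, as Johansen and Nielsen (2016) found in regression. For bivariate normal data at $\gamma=1/2$, the limiting variance in (5) is about $0.104$, against $0.25$ for the order statistic.

A minimum covariance determinant (MCD) subset minimizes $\det\Sigma(S)$ among sets of a given size. Its asymptotic theory at a fixed proportion is due to Butler et al. (1993) and Cator and Lopuhaä (2012). Li and Jin (2026) prove uniform consistency of its distance curve over a range of proportions.

**Corollary 2.** *Under Condition 1, (2)–(5) also hold, uniformly in $m\in[\gamma_1n,\gamma_2n]$, when $S_m$ is an MCD subset of size $m$. Hence one forward search reproduces the MCD estimates and distances over this whole range to $o_P(n^{-1/2})$.*

An outlier test must also monitor the last steps. For normal data, $F$ is the $\chi_p^2$ distribution function. Define

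$$
Z_m=\frac{n-m-n\{1-F(Y_m)\}}{\sqrt{n-m}},
$$

$$
a_n=(2\log\log n)^{1/2},\qquad
b_n=2\log\log n+\tfrac12\log\log\log n-\tfrac12\log(4\pi).
$$

**Theorem 3.** *Let the observations be independent from a nonsingular normal distribution, with $p$ fixed, and fix $0<\gamma_0<\gamma_1<1$. For any starting rule with $m_0\le\gamma_0n$ and every real $x$,*

$$
\mathbb P\Big(a_n\max_{\gamma_1n\le m\le n-1}Z_m-b_n\le x\Big)\longrightarrow\exp(-e^{-x}).
$$

Rejecting when $a_n\max Z_m-b_n>-\log\{-\log(1-\alpha)\}$ therefore gives a simultaneous test of asymptotic size $\alpha$.

Pointwise envelopes behave differently. Let $e_{n,m}(\alpha)$ be the $(1-\alpha)$-quantile of the $(m+1)$st smallest of $n$ independent $\chi_p^2$ variables.

**Corollary 3.** *Under the assumptions of Theorem 3, fix $\alpha\in(0,1)$ and $\ell\ge1$. With probability tending to one, $Y_m>e_{n,m}(\alpha)$ at $\ell$ consecutive steps $m\ge\gamma_1n$.*

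## 4 Discussion

In a homogeneous elliptical sample, the forward search has a single path after a negligible fraction of its steps. Two paths that stay distinct for a positive fraction of the search are therefore evidence against that model. This justifies the premise of the random-start diagnostic.

Corollary 3 shows that a fixed number of consecutive crossings at a fixed level cannot control false signals as $n\to\infty$. It concerns the signal only, and not the confirmation stage of Riani et al. (2009). The maximum grows like $(2\log\log n)^{1/2}$, so there is no conflict with good behaviour at usual sample sizes. Limits of this type are approached slowly, and simulation remains the natural way to obtain finite-sample critical values.

We have not optimized the exponent $A$. Growing dimension and contaminated samples are outside the scope of these results.

# Supplementary material

## A Proof of exact merging

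Throughout, $c$ and $C$ are positive constants that may change from line to line, and $|\cdot|$ is the Euclidean norm of a vector or of a list of matrix entries. Put $L=\log n$ and $u=\lceil L^2\rceil$.

### A.1 The population step

Let $\Theta$ consist of the pairs $\theta=(t,B)$, where $t\in\mathbb R^p$ and $B$ is symmetric with trace zero and $I+B$ positive definite. For $z=(\theta,r)$ with $r>0$, put

$$
Q_\theta(x)=(x-t)^\top(I+B)^{-1}(x-t),\qquad E(z)=\{x:Q_\theta(x)\le r\}.
$$

With $\phi(x)=(1,x,xx^\top)$, define

$$
\Psi(z)=P(\phi\mathbf 1_{E(z)}),\qquad \Psi_n(z)=P_n(\phi\mathbf 1_{E(z)}).
$$

A moment vector determines a mean $T$ and a covariance $\Sigma$. Let $H$ map it to $(T,p\Sigma/\operatorname{tr}\Sigma-I)$, and put $G=H\circ\Psi$. Write $\theta(S)$ for the value of $H$ at the moments of a subset $S$.

A *trajectory* is a sequence $z_k=(\theta_k,r_k)$, $k\ge k_0$, in which $r_k$ is the $(k+1)$st smallest value of $Q_{\theta_k}(X_i)$ and

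$$
\theta_{k+1}=H\{\Psi_n(z_k)\}.
$$

Every search gives a trajectory with $\theta_k=\theta(S_k)$. We also allow an arbitrary initial parameter, which may cause ties at the first step. Almost surely, the number of observations on any quadric is bounded by a constant depending only on $p$. Thus $nP_nE(z_k)=k+O(1)$ in all cases.

The derivative below is the one that occurs in the MCD influence function (Croux and Haesbroeck, 1999). We follow the calculation in Li and Jin (2026, Sections A.1–A.2).

**Lemma S1.** *The maps $\Psi$ and $G$ are continuously differentiable, and $G(0,r)=0$. The derivative of $G$ in $\theta$ at $(0,r)$ is*

$$
\Lambda_r(t,B)=(\alpha_rt,\beta_rB),\qquad 0<\alpha_r,\beta_r<1.
$$

*The $\theta$-derivatives of $PE(z)$ and $P(R\mathbf 1_{E(z)})$ vanish there. For each $r$, the only solution of $G(\theta,r)=\theta$ is $\theta=0$.*

*Proof.* Smoothness follows by mapping $E(z)$ onto the unit ball. Spherical symmetry gives $G(0,r)=0$.

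In a unit direction $\omega$, the squared radius of the boundary of $E(z)$ is $r+2\sqrt r\,\omega^\top t+r\omega^\top B\omega+O(|\theta|^2)$. With $\omega$ uniform on the sphere, the derivative of $\Psi$ in the direction $(t,B)$ is therefore

$$
f(r)\,\mathbb E\{\phi(\sqrt r\,\omega)(2\sqrt r\,\omega^\top t+r\omega^\top B\omega)\}
=\Big(0,\ \frac{2rf(r)}p\,t,\ \frac{2r^2f(r)}{p(p+2)}B\Big).
$$

The derivative of $H$ at $\Psi(0,r)$ is

$$
(w_0,w_1,w_2)\longmapsto\Big(\frac{w_1}{F(r)},\ \frac{pw_2-(\operatorname{tr}w_2)I}{M(r)}\Big). \tag{S1}
$$

These formulas give the stated derivatives. Now $f(s)$ is proportional to $s^{p/2-1}g(s)$. Replacing $g(s)$ by the smaller value $g(r)$ in the integrals for $F(r)$ and $M(r)$ shows that $\alpha_r,\beta_r<1$.

Suppose that $G(\theta,r)=\theta$. The conditional mean on $E=E(\theta,r)$ is then $t$. Since $E-t$ is symmetric,

$$
0=\int_{E-t}t^\top y\,\{g(|t+y|^2)-g(|t-y|^2)\}\,dy.
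$$

The integrand is negative wherever $t^\top y\ne0$, so $t=0$.

Rotate so that $I+B=\operatorname{diag}(\lambda_i)$, and substitute $x_i=\lambda_i^{1/2}y_i$. The conditional covariance is proportional to $I+B$, so

$$
\int_{|y|^2\le r}(y_i^2-y_j^2)\,g\Big(\sum_l\lambda_ly_l^2\Big)\,dy=0.
$$

If $\lambda_i>\lambda_j$, averaging over the interchange of $y_i$ and $y_j$ makes the integrand negative almost everywhere. Hence all the $\lambda_i$ are equal and $B=0$. ∎

### A.2 Convergence from an arbitrary subset

Fix $0<a<b<1$, and put $\mathcal Z=\{|\theta|\le1/2\}\times[q_a/2,2q_b]$.

**Lemma S2.** *There are constants $\delta,C>0$ and random variables $\varepsilon_n=O_P(n^{-1/2})$ such that, with probability tending to one, the following hold for all trajectories and all $an\le k_0\le k\le bn$.*

1. *If $\theta_{k_0}=\theta(S)$ with $|S|=k_0$, and $k\ge k_0+u$, then $|z_k-(0,q_{k/n})|\le C\varepsilon_n$.*
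2. *If $|\theta_{k_0}|\le\delta$, then $|z_k-(0,q_{k/n})|\le C(|\theta_{k_0}|+\varepsilon_n)$.*

*Proof. Step 1: compactness.* Choose $w>0$ so that every slab of width $w$ has probability below $a/4$. With probability tending to one, every such slab contains at most $an/2$ observations. Any $S$ with $|S|\ge an$ then has variance at least $w^2/8$ in every direction. The average of $R$ over $S$ is at most $P_nR/a$. Thus all these $\theta(S)$ lie in a fixed compact set $\mathcal K\subset\Theta$, which we enlarge to contain $\{|\theta|\le1/2\}$.

Let $r(\theta,\gamma)$ solve $PE(\theta,r)=\gamma$, and put $G_\gamma(\theta)=G\{\theta,r(\theta,\gamma)\}$. Let $\varepsilon_n$ be $n^{-1/2}$ plus the supremum of $|\Psi_n-\Psi|$ over $\mathcal K$ times a sufficiently large compact interval of radii. Ellipsoids form a Vapnik–Chervonenkis class, so $\varepsilon_n=O_P(n^{-1/2})$ (van der Vaart and Wellner, 1996, Theorems 2.6.7 and 2.14.1). Since $\partial_rPE>0$, whenever $\theta_k\in\mathcal K$ we have

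$$
|r_k-r(\theta_k,k/n)|+|\theta_{k+1}-G_{k/n}(\theta_k)|\le C\varepsilon_n. \tag{S2}
$$

*Step 2: descent.* We use the concentration-step argument of Rousseeuw and Van Driessen (1999). Let $T,\Sigma$ be the conditional mean and covariance on $E=E\{\theta,r(\theta,\gamma)\}$, and put $J_\gamma(\theta)=\det\Sigma$.

The ellipsoid $E'$ with parameter $G_\gamma(\theta)$ and probability $\gamma$ is a sublevel set of $D(x)=(x-T)^\top\Sigma^{-1}(x-T)$. If $\theta\ne0$, Lemma S1 gives $E'\ne E$. The conditional covariance $\Sigma'$ on $E'$ then satisfies

$$
\operatorname{tr}(\Sigma^{-1}\Sigma')\le\mathbb E(D\mid E')<\mathbb E(D\mid E)=p.
$$

By the arithmetic–geometric mean inequality, $J_\gamma\{G_\gamma(\theta)\}<J_\gamma(\theta)$.

*Step 3: contraction.* By Lemma S1, there are $\delta\in(0,1/2)$ and $\rho<1$ such that $|G_\gamma(\theta)|\le\rho|\theta|$ for $|\theta|\le\delta$ and $\gamma\in[a,b]$.

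While $|\theta_k|\ge\delta$, compactness, Step 2 and (S2) show that $J_{k/n}(\theta_k)$ falls by a fixed amount at each step. The trajectory therefore enters the $\delta$-ball after a bounded number of steps. From then on it stays there, with $|\theta_{k+1}|\le\rho|\theta_k|+C\varepsilon_n$. Iteration and (S2) give both assertions. ∎

### A.3 Local fluctuations

There is a constant $C_0$ such that, for $|\theta|,|\theta'|\le3/4$ and $r\le2q_b+2$,

$$
E(\theta,r)\subset E(\theta',r+C_0|\theta-\theta'|). \tag{S3}
$$

Consequently, for $z\in\mathcal Z$, the sets $E(z)\triangle E(z')$ with $z'\in\mathcal Z$ and $|z'-z|\le s$ all lie in one bounded shell of volume at most $Cs$.

**Lemma S3.** *Let $X_1',\ldots,X_N'$, with $N\le n$, be independent with a common density bounded by a fixed constant. Let $\nu(z)$ be $n^{-1}\sum_i\phi(X_i')\mathbf 1\{X_i'\in E(z)\}$ minus its expectation. For each $\eta\in(0,1)$ there are $c,C>0$ such that, for all $z\in\mathcal Z$ and $\kappa\ge1$,*

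$$
\mathbb P\{|\nu(z')-\nu(z)|>\eta|z'-z|+\kappa/n\text{ for some }z'\in\mathcal Z\}\le Ce^{-c\kappa}.
$$

*Proof.* Cover $\{z'\in\mathcal Z:|z'-z|\le s\}$ by balls of radius $\eta's$, with centres $z^{(l)}$ in this set. Their number is bounded in terms of $\eta'$ and $p$.

The summands of $n\{\nu(z^{(l)})-\nu(z)\}$ are bounded and have total variance at most $Cns$. By Bernstein's inequality, outside an event of probability $Ce^{-cns}$, every $l$ satisfies two bounds:

- $|\nu(z^{(l)})-\nu(z)|\le\eta s/4$;
- the shell belonging to the $l$th ball holds at most $C'\eta'ns$ observations, where $C'$ does not depend on $\eta'$.

For small $\eta'$, these bounds give $|\nu(z')-\nu(z)|\le\eta s/2$ whenever $|z'-z|\le s$. Apply this with $s=2^j\kappa/n$, $j\ge0$, and sum the probabilities. ∎

For a given $\eta$, call $z\in\mathcal Z$ *$\kappa$-regular* if

$$
|(\Psi_n-\Psi)(z')-(\Psi_n-\Psi)(z)|\le\eta|z'-z|+\kappa/n\qquad(z'\in\mathcal Z). \tag{S4}
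$$

For $\kappa\ge1$, a point of $\mathcal Z$ within $1/n$ of a $\kappa$-regular point is $4\kappa$-regular.

Fix a maximal $1/n$-separated set $\mathcal G\subset\mathcal Z$. Its size is polynomial in $n$. Lemma S3 and a union bound show that, for every $\eta$,

$$
\mathbb P(\text{every }z\in\mathcal Z\text{ is }C_\eta L\text{-regular})\longrightarrow1. \tag{S5}
$$

The next lemma is deterministic. Its linear recursion is the multivariate counterpart of the one in Johansen and Nielsen (2016), taken here on the scale $1/n$.

**Lemma S4.** *There are $\eta_0>0$, $\rho<1$ and $C$ with the following property for each $\eta\le\eta_0$ and all sufficiently large $n$. Suppose that $\sup_{\mathcal Z}|\Psi_n-\Psi|\le n^{-1/4}$. Let $(z_k)_{m-u\le k\le m}$ and $(z_k')_{k_0\le k\le m}$ be trajectories in $\mathcal Z$ that stay within $n^{-1/4}$ of $(0,r_m)$. Suppose that $z_m$ is $\kappa$-regular, with $\kappa\ge1$, and put*

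$$
\Delta_k=\rho^{k-k_0}|\theta'_{k_0}-\theta_m|+\frac{\eta|m-k|+\kappa}{n}.
$$

*Then, for $k_0\le k\le m$,*

$$
|\theta_k'-\theta_m|\le C\Delta_k,\qquad
\Big|r_k'-r_m+\frac{m-k}{nf(r_m)}\Big|\le C\Delta_k. \tag{S6}
$$

*The first bound also holds for $k=m+1$.*

*Proof.* All implied constants here are independent of $\eta$. Put $s_k=|z_k'-z_m|$. Regularity and continuity of the derivative give

$$
\Psi_n(z_k')-\Psi_n(z_m)=D\Psi(0,r_m)(z_k'-z_m)+O(\eta s_k+\kappa/n).
$$

By Lemma S1, the first coordinate reads

$$
(k-m)/n=f(r_m)(r_k'-r_m)+O(\eta s_k+\kappa/n). \tag{S7}
$$

For small $\eta$, this implies $s_k\le C\{|\theta_k'-\theta_m|+(m-k+\kappa)/n\}$.

Applying $H$, with $\Lambda=\Lambda_{r_m}$, gives

$$
\theta'_{k+1}-\theta_{m+1}=\Lambda(\theta_k'-\theta_m)+O(\eta s_k+\kappa/n).
$$

Define $\theta^*$ by $\theta^*-\theta_{m+1}=\Lambda(\theta^*-\theta_m)$. Put $y_k=|\theta_k'-\theta^*|$ and $\xi=|\theta_m-\theta^*|$. The norm of $\Lambda$ is uniformly below one. Hence, for small $\eta$ and a fixed $\rho<1$,

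$$
y_{k+1}\le\rho y_k+C\eta\xi+C\{\eta(m-k)+\kappa\}/n.
$$

Iteration yields

$$
y_k\le\rho^{k-k_0}y_{k_0}+C\eta\xi+C(\eta|m-k|+\kappa)/n. \tag{S8}
$$

Apply (S8) first to $(z_k)$ itself, with $k_0=m-u$ and $k=m$. Since $\rho^u\le1/n$, we obtain $\xi\le C\eta\xi+C\kappa/n$, and hence $\xi\le C\kappa/n$. Now (S8) and (S7) give (S6). ∎

Let $2c_0$ be the minimum of $1/f$ on $[q_a/2,2q_b]$. By (S3) and (S6), for $0\le s\le1$,

$$
E(\theta_k',r_k'+s)\subset E\{\theta_m,\ r_m+s-2c_0(m-k)/n+C\Delta_k\}. \tag{S9}
$$

### A.4 Proof of Theorem 1

Take $a=\gamma_1/2$ and $b=(1+\gamma_2)/2$. Fix $\eta$ sufficiently small in terms of $c_0$ and the constants in (S6) and (S9). Put $v=L^{3/2}$ and $K=C_K\log L$, where $C_K$ is chosen in Step 3.

*Step 1: a reference trajectory.* From now on, $(z_k)$ is the trajectory started with $\theta=0$ at step $\lceil an\rceil$. Let $\Omega_n$ be the event on which:

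- the conclusions of Lemma S2 hold, with $\varepsilon_n\le Ln^{-1/2}$;
- the event in (S5) holds, with $\eta/2$ in place of $\eta$.

Then $\mathbb P(\Omega_n)\to1$.

On $\Omega_n$, let $\gamma_1n\le m\le bn-u$ and suppose that $z_m$ is $\kappa$-regular. We may always take $\kappa=CL$. For $\lceil an\rceil\le k\le m$ and $0\le s\le1$, we claim that

$$
E(\theta_k,r_k+s)\subset E\{\theta_m,\ r_m+s-c_0(m-k)/n+C\kappa/n\}. \tag{S10}
$$

For $k\ge m-n^{2/3}$, this is (S9) with $k_0=m-\lceil2n^{2/3}\rceil$. For smaller $k$, it follows from (S3) and Lemma S2, because $dq_\gamma/d\gamma\ge2c_0$ and $Ln^{-1/2}=o(n^{-1/3})$.

The same use of Lemma S4 gives

$$
|\theta_{m-u}-\theta_m|\le C\frac{\eta u+\kappa}n,\qquad
|z_{m-u}-z_m|\le C\frac{u+\kappa}n,\qquad
|\theta_{m+1}-\theta_m|\le\frac{C\kappa}n. \tag{S11}
$$

A *test trajectory at $m$* is one started at step $m-u$ from a parameter within $v/n$ of $\theta_{m-u}$. On $\Omega_n$, every search started at a size in $[\gamma_1n,m-3u]$ is a test trajectory from step $m-u$ onwards. To see this, use Lemma S2, and then Lemma S4 on the steps from $m-2u$ to $m-u$. The resulting parameter difference is at most $CL/n\le v/n$.

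It therefore suffices to make the test trajectories merge.

*Step 2: revealing the sample.* We make trials at the steps $m_j=\lceil\gamma_1n\rceil+ju^2\le bn-u$, $j\ge1$. Within trial $j$, write $m=m_j$ and

$$
E_j^+=E(\theta_m,r_m+C_1K/n),\qquad E_j^{++}=E(\theta_m,r_m+C_3K/n).
$$

The constants $C_1$ and $C_2$ are chosen in Step 4, and $C_3=C_1+2C_0C_2$. Starting from $W_0=\varnothing$, define the increasing sets

$$
U_j=W_{j-1}\cup\bigcup_{k\le m-u}E(z_k),\qquad
V_j=U_j\cup E_j^+\cup\bigcup_{k\le m}E(z_k),
$$

$$
W_j=V_j\cup E_j^{++}\cup E(\theta_{m-u},r_{m-u}+L^3/n).
$$

For any one of these sets, say $U$, let $\mathcal F(U)$ be generated by the indices and values of the observations in $U$.

Each such $U$ is a stopping set, in the sense familiar for point processes (Zuyev, 1999). Running its construction on just the observations inside it returns the same set. Conversely, if a subsample produces a set that contains none of the remaining observations, the full sample produces that set too.

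It follows that the $\sigma$-fields increase with the sets. By Fubini's theorem, applied to each possible index set, the observations outside $U$ are conditionally independent with law $P(\,\cdot\mid U^c)$, given $\mathcal F(U)$.

*Step 3: regularity at the reference point.* Call $z\in\mathcal G$ a *candidate* if $|z-z_{m-u}|\le L^{5/2}/n$ and $U_j\subset E(z')$ for all $z'\in\mathcal Z$ within $v/n$ of $z$. The candidates are $\mathcal F(U_j)$-measurable, and there are at most $L^C$ of them. If any exist, $U_j$ lies in a fixed ball, so $P(\,\cdot\mid U_j^c)$ has a uniformly bounded density.

Let $\nu_j$ be the conditionally centred process of Lemma S3 for the observations outside $U_j$. Let $\mathcal A_j$ be the event that

$$
|\nu_j(z')-\nu_j(z)|\le\tfrac12\eta|z'-z|+K/n
$$

for every candidate $z$ and every $z'\in\mathcal Z$ within $v/n$ of it. For large $C_K$, Lemma S3 gives

$$
\mathbb P\{\mathcal A_j\mid\mathcal F(U_j)\}\ge1/2. \tag{S12}
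$$

By (S3), all the ellipsoids involved lie in $W_j$. Thus $\mathcal A_j\in\mathcal F(W_j)$.

We claim that $z_m$ is $4K$-regular on $\Omega_n\cap\mathcal A_j$. The set $U_j$ is a union of reference ellipsoids with $k\le m-u$, and of enlargements by at most $L^3/n$ of those with $k\le m-u^2$. Hence (S10), with $\kappa=CL$, gives

$$
E(z_{m-u})\subset U_j\subset E\{\theta_m,r_m-c_0u/(2n)\}. \tag{S13}
$$

Choose $z\in\mathcal G$ within $1/n$ of $z_m$. By (S3), (S11), (S13) and $v=o(u)$, this point is a candidate.

By (S13), both $P_nU_j$ and $PU_j$ equal $m/n+o(1)$. For $|z'-z|\le v/n$, both $E(z)$ and $E(z')$ contain $U_j$, so

$$
\Psi_n(z')-\Psi_n(z)=\nu_j(z')-\nu_j(z)+\frac{1-P_nU_j}{1-PU_j}\{\Psi(z')-\Psi(z)\}.
$$

The ratio tends to one uniformly, and $\Psi$ is Lipschitz. Thus (S4) holds with $\kappa=K$ for these $z'$. For more distant $z'$, it follows from the definition of $\Omega_n$, since $L=o(v)$. So $z$ is $K$-regular, which proves the claim.

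*Step 4: confinement.* Let $S^+$ index the observations in $E_j^+$. Let $\mathcal T_j$ be the event that the following three statements hold.

1. We have $z_m\in\mathcal Z$ and $V_j=E_j^+$.
2. Every test trajectory has $E(z_k')\subset E_j^+$ for $m-u\le k\le m$.
3. We have $|S^+|\le m+u$, and every $S\subset S^+$ with $|S|>m$ satisfies $|\theta(S)-\theta_m|\le C_2K/n$.

Whether a trajectory stays inside $V_j$ can be decided from the observations in $V_j$. Hence $\mathcal T_j\in\mathcal F(V_j)$. We show that, for suitable $C_1$ and $C_2$,

$$
\Omega_n\cap\mathcal A_j\subset\mathcal T_j. \tag{S14}
$$

By Step 3, we may take $\kappa=4K$. Statement 1 then follows from (S10) and (S13), for large $C_1$.

For statement 2, Lemma S2 shows that Lemma S4 applies to each test trajectory, with $k_0=m-u$. By (S11),

$$
|\theta'_{k_0}-\theta_m|\le(C\eta u+2v)/n.
$$

If $k\le m-u/2$, the contribution of this term to (S9) is at most $c_0(m-k)/n$, since $\eta$ is small. If $k>m-u/2$, it is at most $C/n$, because of the factor $\rho^{k-k_0}$. The contribution of $\eta(m-k)/n$ is also at most $c_0(m-k)/n$. In both cases, (S9) gives statement 2 for large $C_1$.

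For statement 3, regularity gives $|S^+|\le m+CK$. Each $S$ in question therefore differs from the reference subset at step $m+1$ by at most $CK$ observations, all in a fixed ball. Since $H$ is locally Lipschitz, $|\theta(S)-\theta_{m+1}|\le CK/n$. Now use (S11), and choose $C_2$ accordingly.

*Step 5: an empty shell.* Let $\mathcal N_j$ be the event that $E_j^{++}\setminus E_j^+$ contains no observation. On $\mathcal T_j$, this shell has probability at most $CK/n$ and lies outside $V_j$, and $P(V_j^c)\ge c$. Step 2 therefore gives, on $\mathcal T_j$,

$$
\mathbb P\{\mathcal N_j\mid\mathcal F(V_j)\}\ge(1-CK/n)^n\ge L^{-A_0}=:\pi \tag{S15}
$$

for a constant $A_0$.

On $\mathcal T_j\cap\mathcal N_j$, all test trajectories merge. Indeed, each has $S_{m+1}\subset S^+$. Suppose that $S_k\subset S^+$, with $m<k<|S^+|$. By statement 3 and (S3),

$$
E_j^+\subset E\{\theta(S_k),\ r_m+(C_1+C_0C_2)K/n\}\subset E_j^{++}.
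$$

The middle ellipsoid thus contains exactly the observations in $S^+$. The $k+1$ nearest observations are among them, so $S_{k+1}\subset S^+$. By induction, every test trajectory has the subset $S^+$ at step $|S^+|\le m+u$.

*Step 6: repeated trials.* Put

$$
\mathcal D_j=(\mathcal T_j\cap\mathcal N_j)\cup(\mathcal A_j\setminus\mathcal T_j).
$$

This event belongs to $\mathcal F(W_j)\subset\mathcal F(U_{j+1})$. With $\tau=\mathbb P\{\mathcal T_j\mid\mathcal F(U_j)\}$, equations (S12) and (S15) give

$$
\mathbb P\{\mathcal D_j\mid\mathcal F(U_j)\}\ge\pi\tau+\max(1/2-\tau,0)\ge\pi/2.
$$

Let $J=\lceil4L/\pi\rceil$. The probability that $J$ given consecutive trials contain no $\mathcal D_j$ is at most $(1-\pi/2)^J\le n^{-2}$. With probability tending to one, therefore, $\Omega_n$ holds and every block of $J$ consecutive trials contains some $\mathcal D_j$. By (S14), on $\Omega_n$ this event must be $\mathcal T_j\cap\mathcal N_j$.

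For a starting size $m_0\in[\gamma_1n,\gamma_2n]$, use the first $J$ trials after step $m_0+3u$. By Steps 1 and 5, all searches started at size $m_0$ merge by step $m_0+4u+Ju^2$. The theorem follows with $A=A_0+6$. ∎

## B Proofs of the limit distributions

### B.1 Proofs of Theorem 2 and Corollary 2

*Proof of Theorem 2.* Take $a=\gamma_0$ and $b\in(\gamma_2,1)$. All remainders below are uniform in $m$ and in the search.

Put $z^0=(0,q)$. Lemma S2 gives $z_{m-1}-z^0=O_P(n^{-1/2})$. Lemma S4 and (S5) give $z_m-z_{m-1}=O_P(L/n)$. Since $\eta$ in (S5) is arbitrary,

$$
\frac1n\sum_{i\in S_m}\phi(X_i)=\Psi_n(z_{m-1})
=\Psi_n(z^0)+D\Psi(z^0)(z_{m-1}-z^0)+o_P(n^{-1/2}). \tag{S16}
$$

By Lemma S1, the first coordinate gives

$$
f(q)(r_{m-1}-q)=-(P_n-P)\mathbf 1(R\le q)+o_P(n^{-1/2}). \tag{S17}
$$

The trace of the last coordinate is

$$
P_n\{R\mathbf 1(R\le q)\}+qf(q)(r_{m-1}-q)+o_P(n^{-1/2}).
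$$

Together with (S17) and $|T(S_m)|^2=O_P(1/n)$, this proves (4).

Applying $H$ to (S16) gives

$$
\theta_m=\Lambda_q\theta_{m-1}+DH\{\Psi(z^0)\}(\Psi_n-\Psi)(z^0)+o_P(n^{-1/2}).
$$

Replace $\theta_{m-1}$ by $\theta_m$, invert $I-\Lambda_q$, and use (S1). This proves (2) and (3).

At least one of the $m+1$ observations in $E(z_m)$ is outside $S_m$. Every observation outside $S_m$ is outside $E(z_{m-1})$. By (S3),

$$
r_{m-1}-C_0|\theta_m-\theta_{m-1}|\le\min_{i\notin S_m}Q_{\theta_m}(X_i)\le r_m.
$$

The minimum is therefore $r_{m-1}+O_P(L/n)$. Moreover,

$$
Y_m=\frac{M(q)}{\gamma\operatorname{tr}\Sigma(S_m)}\min_{i\notin S_m}Q_{\theta_m}(X_i). \tag{S18}
$$

Equation (5) now follows from (4) and (S17).

The functions on the right of (2)–(5) are combinations, with bounded continuous coefficients, of the coordinates of $\phi\mathbf 1(R\le q)$. They form a bounded Donsker class, which gives the weak convergence. ∎

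*Proof of Corollary 2.* An MCD subset $S$ of size $m$ consists of the $m$ observations with the smallest values of $D_S$ (Rousseeuw and Van Driessen, 1999, Theorem 1). Thus $\theta=\theta(S)$ satisfies $\theta=H\{\Psi_n(\theta,r)\}$, where $r$ is the $m$th smallest value of $Q_\theta(X_i)$.

As in (S2), we have $\theta\in\mathcal K$ and $|\theta-G_\gamma(\theta)|\le C\varepsilon_n$. Uniqueness in Lemma S1 and compactness give $\theta=o_P(1)$, uniformly in $m$. Local contraction then gives $\theta=O_P(n^{-1/2})$.

The preceding proof now applies with $(\theta,r)$ in place of $z_{m-1}$. The smallest value of $Q_\theta$ outside $S$ is the $(m+1)$st smallest overall. It also satisfies (S17), by the same mass equation. ∎

### B.2 Proofs of Theorem 3 and Corollary 3

We use the theorem of Darling and Erdős (1956). If $\zeta_i$ are independent and identically distributed, with mean zero, variance one and a finite third absolute moment, then

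$$
\mathbb P\Big(a_n\max_{k\le n}k^{-1/2}\sum_{i\le k}\zeta_i-b_n\le x\Big)\longrightarrow\exp(-e^{-x}). \tag{S19}
$$

Jaeschke (1979) obtained the corresponding law for the standardized empirical distribution function. Here we must also control the estimation error at every step.

*Proof of Theorem 3. Step 1: estimation up to the last step.* For normal data, the derivative $\partial_\theta\Psi(\theta,r)$ is a boundary integral bounded by a polynomial in $r$ times $e^{-cr}$, uniformly for $|\theta|\le1/2$. Also, $\Psi(\theta,r)\to P\phi$ uniformly as $r\to\infty$. Hence there is $r_0$ such that $|G(\theta,r)|\le|\theta|/2$ for $|\theta|\le1/2$ and $r\ge r_0$.

Choose $b\in(\gamma_1,1)$ larger than $\sup_{|\theta|\le1/2}PE(\theta,r_0)$. Since $\phi$ is square integrable, the supremum of $|\Psi_n-\Psi|$ over all ellipsoids is $O_P(n^{-1/2})$. With probability tending to one, $m\ge\lfloor bn\rfloor$ and $|\theta_m|\le1/2$ therefore imply $r_m\ge r_0$ and

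$$
|\theta_{m+1}|\le|\theta_m|/2+O_P(n^{-1/2}),
$$

with one remainder for all $m$. Together with Lemma S2, this gives

$$
\varepsilon:=\max_{\gamma_1n-1\le m\le n-1}|\theta_m|=O_P(n^{-1/2}).
$$

*Step 2: comparison with order statistics.* Let $R_{(1)}<\cdots<R_{(n)}$ be the ordered values of $|X_i|^2$. For the parameters in Step 1,

$$
\big|Q_{\theta_m}(x)-|x|^2\big|\le C\varepsilon(1+|x|^2).
$$

The same bound holds between corresponding order statistics. Since $S_m$ indexes the $m$ smallest values of $Q_{\theta_{m-1}}$, it follows uniformly in $m\ge\gamma_1n$ that

$$
\min_{i\notin S_m}Q_{\theta_m}(X_i)=R_{(m+1)}\{1+O_P(n^{-1/2})\},
$$

$$
\gamma\operatorname{tr}\Sigma(S_m)=\frac1n\sum_{i\le m}R_{(i)}+O_P(n^{-1/2}).
$$

Now $n^{-1}\sum_{i\le m}R_{(i)}=\sup_{s\ge0}\{\gamma s-P_n(s-R)_+\}$, and the same expression under $P$ equals $M(q)$. Their difference is at most $\int_0^\infty|P_n(R\le s)-F(s)|\,ds=O_P(n^{-1/2})$. By (S18),

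$$
Y_m=R_{(m+1)}\{1+O_P(n^{-1/2})\} \tag{S20}
$$

uniformly in $m$.

*Step 3: comparison with a random walk.* Put $k=n-m$. The variable $U_{(k)}=1-F(R_{(m+1)})$ is the $k$th uniform order statistic. On an enlarged probability space, write $U_{(k)}=\Gamma_k/\Gamma_{n+1}$, where the $\Gamma_k$ are partial sums of independent standard exponential variables.

Both $nU_{(k)}/k$ and its reciprocal are $O_P(1)$, uniformly in $k$. The chi-squared tail gives $R_{(m+1)}\le C\log(e/U_{(k)})$. The hazard $f/(1-F)$ is bounded on $[q_{\gamma_1}/2,\infty)$. Thus (S20) yields

$$
\Big|\log\frac{1-F(Y_m)}{U_{(k)}}\Big|\le O_P(n^{-1/2})\log\frac{en}k .
$$

Put $Z_k^*=(k-\Gamma_k)/\sqrt k$. Since $n/\Gamma_{n+1}=1+O_P(n^{-1/2})$, we obtain, uniformly in $k\le(1-\gamma_1)n$,

$$
|Z_{n-k}-Z_k^*|\le O_P(1)\sqrt{k/n}\,\log(en/k). \tag{S21}
$$

*Step 4: the maximum.* The range $n/L<k\le n$ is covered by $O(\log L)$ dyadic blocks. On each block, Doob's inequality bounds $\mathbb E\max|Z_k^*|^4$ by a constant. The maximum of $|Z_k^*|$ over this range is therefore $O_P\{(\log L)^{1/4}\}=o_P(a_n)$. By (S21), the same holds for $Z_{n-k}$.

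By (S19), $\max_{k\le n}Z_k^*/a_n\to1$ in probability. For $k\le n/L$, the error in (S21) is $O_P(L^{-1/2}\log L)=o_P(1/a_n)$. Both maxima are thus attained at some $k\le n/L$ with probability tending to one, and they differ by $o_P(1/a_n)$. The result follows from (S19). ∎

*Proof of Corollary 3.* The variable $U_{(k)}$ has mean $k/(n+1)$ and variance at most $k/n^2$. By Chebyshev's inequality, $Z_m>1+\alpha^{-1/2}$ implies $Y_m>e_{n,m}(\alpha)$.

Let $\hat k$ maximize $Z_k^*$ over $k\le n/L$. Then $Z_{\hat k}^*\to\infty$ in probability. Since $Z_k^*\le\sqrt k$, we also have $\hat k\to\infty$ in probability.

The increments of $k-\Gamma_k$ are at most one. With probability tending to one, it follows that $Z_{\hat k-i}^*\ge Z_{\hat k}^*-\ell$ for $0\le i<\ell$. Equation (S21) completes the proof. ∎
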